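# A short proof of Kozhan's theorem on exponentially decaying perturbations of periodic Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozhan characterized exponentially decaying and finite range perturbations of periodic Jacobi matrices with all gaps open, in terms of the meromorphic continuation of the $m$-function. We give a short scalar proof. His conditions say exactly that $m$ solves a quadratic equation with holomorphic coefficients and prescribed discriminant. One direction then follows from a telescoping series of $2\times2$ matrices, and the other from a contour integral. The proof also covers closed gaps, and it corrects the normalization of the decay rate in the original statement.

## 1. Introduction

### 1.1. The theorems

Let $J$ be a bounded Jacobi matrix with off-diagonal entries $a_n>0$ and diagonal entries $b_n\in\mathbb R$, $n\ge1$. Let $\mu$ be its spectral measure, and put
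$$m(z)=\int\frac{d\mu(x)}{x-z}.$$
Let $\mathfrak e=\bigcup_{j=1}^{\ell}[\alpha_j,\beta_j]$, a union of disjoint bands, be the essential spectrum of some periodic Jacobi matrix. Let $\mathcal T$ be the set of all periodic Jacobi matrices with essential spectrum $\mathfrak e$. **We assume throughout that $\sigma_{\rm ess}(J)=\mathfrak e$.**

Let $g$ be the Green function of $\widehat{\mathbb C}\setminus\mathfrak e$ with pole at infinity, extended by zero on $\mathfrak e$. Put
$$\Omega_R=\{z\in\mathbb C: e^{g(z)}<R\}\quad(1<R\le\infty),\qquad D(z)=\prod_{j=1}^{\ell}(z-\alpha_j)(z-\beta_j).$$
Let $\mathcal S$ be the compact Riemann surface of $y^2=D(z)$. We identify $\widehat{\mathbb C}\setminus\mathfrak e$ with the first sheet, on which $y\sim z^\ell$ at infinity. Let $\mathcal S_R$ consist of the first sheet and all points over $\Omega_R$. For $\zeta=(z,y)$ put $\zeta^\sharp=(\bar z,-\bar y)$ and $m^\sharp(\zeta)=\overline{m(\zeta^\sharp)}$.

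**Theorem 1.** *For $1<R\le\infty$, the following are equivalent.*

**(i)** *There is $J^0\in\mathcal T$ such that*
$$\limsup_{n\to\infty}\big(|a_n-a_n^0|+|b_n-b_n^0|\big)^{1/(2n)}\le R^{-1}.$$

**(ii)** *The function $m$ has the following properties.*

- (a) *It continues meromorphically to $\mathcal S_R$.*
- (b) *It has no poles over $\mathfrak e$, except possibly simple poles at branch points.*
- (c) *$m-m^\sharp$ has no zeros over $\Omega_R$, except possibly simple zeros at branch points.*
- (d) *If $\zeta$ is a pole of $m$ over $\Omega_R\setminus\mathfrak e$, then $\zeta^\sharp$ is not.*

**(iii)** *There are holomorphic functions $A,B,C$ on $\Omega_R$ such that*
$$B^2-AC=D,\qquad Am^2+2Bm+C=0\quad\text{on }\Omega_R\setminus\mathfrak e.$$

**Theorem 2.** *The following are equivalent.*

**(i′)** *The entries of $J$ agree with those of some $J^0\in\mathcal T$ for all large $n$.*

**(ii′)** *$m$ continues meromorphically to all of $\mathcal S$, and* (b)–(d) *hold with $R=\infty$.*

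**(iii′)** *Condition* (iii) *holds with $R=\infty$ and polynomials $A,B,C$.*

### 1.2. Previous results

For $\mathfrak e=[-2,2]$, exponential decay was characterized in terms of Jost functions by Damanik and Simon [2], following work of Geronimo [3]. Kozhan [5] proved the $m$-function version, including its matrix-valued form.

The equivalences (i)⇔(ii) and (i′)⇔(ii′) are due to Kozhan [6, Theorems 3.1 and 3.2] when all gaps are open, that is, when the period equals $\ell$. His normalization of $R$ is discussed in §1.4. His proof passes to block Jacobi matrices through a quantitative form of the Damanik–Killip–Simon Magic Formula [1], and then applies the matrix-valued theorem of [5]. Transferring zeros and poles between the two settings takes nine lemmas. The transfer uses analytic perturbation theory, Smith–McMillan forms and a general position argument.

Kozhan later gave a simpler proof for finite range perturbations, valid for every finite gap set [8]. That paper does not treat exponential decay. For the exponential theorem with period at least two, I know of no proof other than that of [6]. The case of closed gaps is posed as an open problem in [6] and [7].

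### 1.3. What is new

The contribution is the proof through condition (iii). It uses textbook facts about orthogonal polynomials and $2\times2$ Floquet theory, Weyl's theorem on compact perturbations, the maximum principle and the residue theorem. It uses no result from [1–8].

In particular, it needs no block matrices, Jost functions or sum rules, and no prior knowledge that $J$ approaches $\mathcal T$. The same argument proves both theorems and allows closed gaps. Finite gap sets whose isospectral torus is not periodic are not treated.

Several ingredients have classical antecedents:

- Polynomial triples with $B^2-AC=D$ go back to Jacobi; see [9]. Related algebraic forms of $m$ appear in [8, 11].
- The limit in §4 is a matrix version of the Turán determinant method; see [4].
- Lemma 3 is the usual Bernstein–Walsh argument.
- Deducing decay from an exact integral formula for the coefficients is the strategy of Nevai and Totik [10] on the unit circle.

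### 1.4. A correction to the normalization in [6]

We refer to the arXiv version of [6]. Let $p$ be the period and $\Delta$ the discriminant. Theorem 3.1 there has the same condition (i), but in (ii) it uses the set
$$E_R=\Delta^{-1}\big(\text{interior of the ellipse }\{w+w^{-1}:|w|=R\}\big).$$
By (2) below, $E_R=\Omega_{R^{1/p}}$. In that notation Theorem 1 reads:

> Conditions (a)–(d) hold for $E_R$ if and only if, for some $J^0\in\mathcal T$,
> $$\limsup_{n\to\infty}\big(|a_n-a_n^0|+|b_n-b_n^0|\big)^{p/(2n)}\le R^{-1}.$$

The exponent printed in [6] is $1/(2n)$. The factor $p$ is lost in Lemma B.3 there, where $n$ counts scalar entries in one condition and $p\times p$ blocks in the other.

This makes no difference if $p=1$ or $R=\infty$. Otherwise the printed implication (i)⇒(ii) still follows from Theorem 1, since $E_R\subset\Omega_R$, but the printed converse is false. Indeed, take $a_n=a_n^0$ and $b_n=b_n^0+R^{-2n/p}$. By Theorem 1, conditions (a)–(d) hold for $E_R$. Yet the limsup in (i) is $R^{-1/p}>R^{-1}$, and $J$ is asymptotic to no other periodic matrix. So Theorem 1 is the full equivalence with its correct rate.

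## 2. Standard facts

The facts on orthogonal polynomials and periodic matrices used here can be found in [12, Chapters 3 and 5].

### Orthogonal polynomials

Let $P_n$ be the orthonormal polynomials of $\mu$. They satisfy
$$xP_n=a_{n+1}P_{n+1}+b_{n+1}P_n+a_nP_{n-1},\qquad P_0=1,\quad P_{-1}=0.$$
Put
$$u_n(z)=\int\frac{P_n(x)}{x-z}\,d\mu(x)=Q_n(z)+m(z)P_n(z),$$
where $Q_n(z)=\int\frac{P_n(x)-P_n(z)}{x-z}\,d\mu(x)$ is a polynomial. Bessel's inequality gives
$$\sum_{n\ge0}|u_n(z)|^2\le\operatorname{dist}(z,\operatorname{supp}\mu)^{-2}.\tag{1}$$
Off $\mathfrak e$, the function $u_n$ is holomorphic except for at most simple poles at the mass points $x$ of $\mu$. The residue at $x$ is $-\mu(\{x\})P_n(x)$.

The transfer matrices
$$L_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\a_n^2&0\end{pmatrix}$$
have determinant one, and the recurrence gives
$$L_n\cdots L_1\binom{m}{-1}=\binom{u_n}{a_nu_{n-1}}.$$

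### Floquet theory

Take any matrix in $\mathcal T$. Let $p$ be its period, $M$ the product of its first $p$ transfer matrices, ordered as above, and $\Delta=\operatorname{tr}M$.

Then $\Delta$ is a real polynomial of degree $p$ with positive leading coefficient, and $\mathfrak e=\Delta^{-1}([-2,2])$. Moreover $\Delta^2-4=h^2D$ for a real polynomial $h$ with positive leading coefficient. The zeros of $h$ are the closed gaps. They are simple, and $M=\pm I$ at each of them. If all gaps are open, $h$ is constant.

On $\mathbb C\setminus\mathfrak e$, the eigenvalues of $M$ are
$$\Phi^{\pm1}=\tfrac12(\Delta\pm hy),\qquad\text{with}\quad|\Phi|=e^{pg}.\tag{2}$$
On $\mathfrak e$ they have modulus one. Thus $M(z)$ has spectral radius $e^{pg(z)}$ for every $z$.

### The domains

By the maximum principle for $g$, every component $U$ of $\Omega_R$ meets $\mathfrak e$, and hence contains a band. Therefore $\mathcal S_R$ is connected. The set $U\setminus\mathfrak e$ is also connected, being a domain with finitely many disjoint compact segments removed.

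If $m$ continues to $\mathcal S_R$, the identity $m(\bar z,\bar y)=\overline{m(z,y)}$ extends from the first sheet to $\mathcal S_R$. Hence
$$m^\sharp(z,y)=m(z,-y).$$
Over $\mathbb C$, the function $y$ vanishes only at the branch points, where it is a local coordinate.

## 3. The quadratic equation: (ii)⇔(iii)

The points with $\zeta^\sharp=\zeta$ are exactly those over $\mathfrak e$. So (b) and (d) together say:

> (bd) $m$ and $m^\sharp$ have no common pole over $\Omega_R$, except possibly simple poles at branch points.

**(ii)⇒(iii).** Put
$$A=\frac{2y}{m-m^\sharp},\qquad B=-\tfrac12A\,(m+m^\sharp),\qquad C=A\,m\,m^\sharp.\tag{3}$$
These are invariant under $y\mapsto-y$, so they are meromorphic functions of $z\in\Omega_R$. They satisfy both identities in (iii). At any point over $\Omega_R$ there are three cases.

- If neither $m$ nor $m^\sharp$ has a pole, then $A$ is finite by (c), and $mm^\sharp$ is finite.
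- If exactly one has a pole, of order $k$, then $A$ vanishes to order at least $k$, while $mm^\sharp$ has a pole of order at most $k$.
- If both have poles, then by (bd) we are at a branch point and $m=\kappa/y+O(1)$ with $\kappa\ne0$. Then $m^\sharp=-\kappa/y+O(1)$, so $A=O(y^2)$ and $mm^\sharp=O(y^{-2})$.

In each case $A$ and $C$ are finite. So is $B$, because $B^2=D+AC$.

**(iii)⇒(ii).** The two identities give $(Am+B)^2=D$. For each component $U$ of $\Omega_R$ we therefore have $Am+B=\pm y$ on the connected set $U\setminus\mathfrak e$. Changing the sign of $(A,B,C)$ on $U$ if necessary, we may assume
$$Am+B=y.\tag{4}$$
Since $D$ has a simple zero in $U$, it is not a square there. So neither $A$ nor $C$ vanishes identically on $U$. The formula $m=(y-B)/A$ now gives the continuation (a). Also $1/m=-(y+B)/C$, and hence
$$m-m^\sharp=\frac{2y}{A},\qquad\frac1{m^\sharp}-\frac1m=\frac{2y}{C}.$$
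The right sides can vanish only at branch points, and only to first order. For the first identity this is (c). For the second it gives (bd), because a point where $m$ and $m^\sharp$ both have poles of order at least $k$ is a zero of $1/m^\sharp-1/m$ of order at least $k$. ∎

## 4. A telescoping series: (i)⇒(iii)

Let $p,M,\Delta,h$ be the Floquet data of the matrix $J^0$ in (i), and put
$$X=\frac{2M-\Delta I}{h}.$$
This is a polynomial matrix, since the numerator vanishes at the simple zeros of $h$. It commutes with $M$, has trace zero, and has determinant $(4-\Delta^2)/h^2=-D$.

Using the transfer matrices of $J$, define
$$M_k=L_{kp+p}\cdots L_{kp+1},\qquad T_k=L_{kp}\cdots L_1,\qquad X_k=T_k^{-1}XT_k.$$
Each $X_k$ is a polynomial matrix with trace zero and determinant $-D$. Since $T_{k+1}=M_kT_k$ and $XM=MX$,
$$X_{k+1}-X_k=T_{k+1}^{-1}\big(X(M_k-M)-(M_k-M)X\big)T_k.\tag{5}$$

Fix $z_0\in\Omega_R$ and choose $r,\rho$ with $e^{g(z_0)}<r<\rho<R$. By (i), $M_k-M=O(\rho^{-2pk})$ uniformly near $z_0$.

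The spectral radius of $M(z_0)$ is less than $r^p$, so $\|M(z_0)\|<r^p$ in a suitable operator norm. Then $\|M_k(z)\|\le r^p$ for all large $k$ and all $z$ in a fixed neighborhood of $z_0$. Thus $T_k=O(r^{pk})$ there. The same bound holds for $T_k^{-1}$, since $T_k$ is a $2\times2$ matrix of determinant one.

It follows that (5) is $O\big((r/\rho)^{2pk}\big)$ uniformly near $z_0$. So $X_k$ converges locally uniformly on $\Omega_R$ to a holomorphic matrix
$$X_\infty=\begin{pmatrix}B&-C\\A&-B\end{pmatrix},\qquad B^2-AC=D.$$

Finally, let $z\in\Omega_R\setminus\mathbb R$ and $v=(m(z),-1)^{\mathsf T}$. By (1), $T_kv=(u_{kp},\,a_{kp}u_{kp-1})^{\mathsf T}\to0$. Since $\det T_k=1$,
$$Am^2+2Bm+C=\det(v,X_\infty v)=\lim_{k\to\infty}\det(T_kv,\,XT_kv)=0.$$
This identity of meromorphic functions extends to $\Omega_R\setminus\mathfrak e$. ∎

## 5. A contour integral: (iii)⇒(i)

Let $p,\Delta,h,\Phi$ be the Floquet data of any one matrix in $\mathcal T$. Choose the signs of $A,B,C$ so that (4) holds. Everything in this section takes place on the first sheet.

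Fix $1<s<r<R$ such that the level curves $\partial\Omega_s$ and $\partial\Omega_r$ are smooth and miss $\operatorname{supp}\mu$. This excludes only countably many values of $s$ and $r$. Put $\theta=s/r<1$. Only finitely many mass points of $\mu$ lie outside $\Omega_s$, because $\sigma_{\rm ess}(J)=\mathfrak e$.

### Step 1. Decay of $u_n$

**Lemma 3.** *We have $u_n=O(\theta^n)$ uniformly on $\partial\Omega_r$. Also $P_n(x)=O(\theta^n)$ at each mass point $x\notin\Omega_r$.*

*Proof.* Let $\Pi$ be the monic polynomial whose zeros, all simple, are the mass points outside $\Omega_s$. For $n\ge\deg\Pi$ put $k=\lfloor(n-\deg\Pi)/p\rfloor$.

By orthogonality, $u_n(z)=O(z^{-n-1})$ at infinity. Hence $\Phi^k\Pi u_n$ is holomorphic outside $\Omega_s$, including at infinity. By (1) and (2), it is $O(s^{pk})$ on $\partial\Omega_s$. By the maximum principle, the same bound holds everywhere outside $\Omega_s$.

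Outside $\Omega_r$ we have $|\Phi|\ge r^p$, so there
$$\Pi u_n=O(\theta^{pk})=O(\theta^n)$$
uniformly. Both claims follow, since $\Pi$ has no zero on $\partial\Omega_r$, and $(\Pi u_n)(x)=-\Pi'(x)\mu(\{x\})P_n(x)$ at a mass point $x\notin\Omega_r$. ∎

### Step 2. A small Laurent coefficient

For $j,n\ge0$ define
$$K_{j,n}=\Phi\,u_jP_n-\Phi^{-1}P_ju_n.$$
By (2) and $u_n=Q_n+mP_n$,
$$K_{j,n}=\tfrac12\Delta\,(Q_jP_n-P_jQ_n)+\tfrac12hy\,(u_jP_n+P_ju_n).$$
By (4) and the quadratic equation, $Am-y=-B$ and $Am^2-2ym=C$. Expanding $u_j$ and $u_n$ therefore gives
$$Au_ju_n-y\,(u_jP_n+P_ju_n)=AQ_jQ_n-B\,(Q_jP_n+P_jQ_n)+CP_jP_n.$$
The last two displays yield the key fact:
$$K_{j,n}-\tfrac12hA\,u_ju_n\quad\text{extends holomorphically to }\Omega_R.\tag{6}$$

Write $[f]$ for the coefficient of $z^{-1}$ in the Laurent expansion of $f$ at infinity. Apply the residue theorem to $K_{j,n}$ between $\partial\Omega_r$ and a large circle, and use (6) in the integral over $\partial\Omega_r$. This gives
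$$[K_{j,n}]=\frac1{4\pi i}\int_{\partial\Omega_r}hA\,u_ju_n\,dz-\sum_{x\notin\Omega_r}\mu(\{x\})\,h(x)y(x)\,P_j(x)P_n(x),$$
where the sum is over finitely many mass points. By Lemma 3,
$$[K_{j,n}]=O(\theta^{\,j+n}).\tag{7}$$

### Step 3. Evaluating the coefficient

At infinity we have, with constants $c>0$ and $\sigma\in\mathbb R$,
$$\begin{aligned}
\Phi&=c\,z^p\Big(1-\frac{\sigma}{z}+O(z^{-2})\Big),\\
P_n&=\frac{z^n}{a_1\cdots a_n}\Big(1-\frac{b_1+\dots+b_n}{z}+O(z^{-2})\Big),\\
u_n&=-\frac{a_1\cdots a_n}{z^{n+1}}\Big(1+\frac{b_1+\dots+b_{n+1}}{z}+O(z^{-2})\Big).
\end{aligned}$$
The first line follows from (2) and the second from the recurrence. The third follows from $u_n=-\sum_{k\ge0}z^{-k-1}(J^k)_{n+1,1}$ and the tridiagonal form of $J$.

Put
$$t_n=c\,a_{n+1}\cdots a_{n+p},\qquad d_n=b_{n+1}+\dots+b_{n+p}-\sigma.$$
Multiplying the expansions gives
$$\begin{aligned}
\Phi\,u_{n+p}P_n&=-\frac{t_n}{z}+O(z^{-2}),&\quad\Phi^{-1}P_{n+p}u_n&=-\frac1{t_nz}+O(z^{-2}),\\
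\Phi\,u_{n+p-1}P_n&=-\frac{t_n}{a_{n+p}}\Big(1+\frac{d_n}{z}\Big)+O(z^{-2}),&\quad\Phi^{-1}P_{n+p-1}u_n&=O(z^{-2}).
\end{aligned}$$
Hence
$$[K_{n+p,n}]=\frac1{t_n}-t_n,\qquad[K_{n+p-1,n}]=-\frac{t_nd_n}{a_{n+p}}.\tag{8}$$

### Step 4. Conclusion

For $t>0$ we have $|t-1|\le|t-t^{-1}|$. So (7) and the first identity in (8) give $t_n=1+O(\theta^{2n})$. Since $(a_n)$ is bounded, the second identity then gives $d_n=O(\theta^{2n})$. Therefore both differences
$$a_{n+p}-a_n=a_n\Big(\frac{t_n}{t_{n-1}}-1\Big),\qquad b_{n+p}-b_n=d_n-d_{n-1}\tag{9}$$
are $O(\theta^{2n})$.

Summing geometric series, we see that the $p$-periodic limits $a_n^0=\lim_ka_{n+kp}$ and $b_n^0=\lim_kb_{n+kp}$ exist, and that
$$|a_n-a_n^0|+|b_n-b_n^0|=O(\theta^{2n}).$$
Since $t_n\to1$, we have $a_1^0\cdots a_p^0=1/c$, so every $a_n^0$ is positive. The limits thus define a periodic Jacobi matrix $J^0$. The difference $J-J^0$ is compact, so $J^0\in\mathcal T$ by Weyl's theorem.

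The matrix $J^0$ does not depend on $s$ or $r$. Letting $s\downarrow1$ and $r\uparrow R$ gives (i). This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**(ii′)⇔(iii′).** Use §3 with $R=\infty$. If $m$ is meromorphic on $\mathcal S$, the entire functions (3) are rational, and hence are polynomials. Conversely, if $A$ and $B$ are polynomials, then $m=(y-B)/A$ is meromorphic on $\mathcal S$.

**(i′)⇒(iii′).** In §4 we have $M_k=M$ for large $k$. By (5), the sequence $X_k$ is eventually constant, so $X_\infty$ is a polynomial matrix.

**(iii′)⇒(i′).** The function in (6) is now entire, so
$$[K_{j,n}]=\big[\tfrac12hA\,u_ju_n\big].$$
Since $u_ju_n=O(z^{-j-n-2})$, this vanishes once $j+n\ge\deg(hA)$. By (8), $t_n=1$ and $d_n=0$ for large $n$. By (9), $J$ agrees with a periodic Jacobi matrix from some index on. That matrix belongs to $\mathcal T$ by Weyl's theorem. ∎
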